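\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\ap}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}[section]

\title{A short proof of close-to-equilibrium regularity for quadratic
  reaction-diffusion systems with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Cáceres and Cañizo proved that, in dimension $d \leq 4$, solutions
  of a quadratic reaction-diffusion system which start $L^2$-close to
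  a detailed balance equilibrium converge to it exponentially in
  $L^p$, and are classical if their initial data are bounded. We give
  a short proof with no Sobolev or Gagliardo--Nirenberg inequality, no
  $L^p$ energy estimate and no iteration on exponents. It applies to
  every nonnegative weak solution and treats all $2 \leq p \leq \infty$
  at once, with constants independent of $p$. It also works in higher
  dimensions, where closeness is measured in $L^{d/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

When chemical substances react and diffuse in a closed container, one
expects a small disturbance of their equilibrium to die out. This is
classical for uniformly small disturbances. It is less clear if they
are small only in an integral norm, since the reaction terms may then
be very large on small sets. To fix the setting, take species
$A_1, \dots, A_I$ and reversible reactions
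\begin{equation*}
  \alpha_1^r A_1 + \dots + \alpha_I^r A_I
  \ \underset{k_b^r}{\overset{k_f^r}{\rightleftharpoons}} \
  \beta_1^r A_1 + \dots + \beta_I^r A_I,
  \qquad r = 1, \dots, R.
\end{equation*}
With mass action kinetics, the concentrations $a = (a_1, \dots, a_I)$
in a domain $\Omega \subseteq \R^d$ with outer normal $\nu$ solve
\begin{equation}
  \label{eq:rd}
  \left.
    \begin{aligned}
      &\partial_t a_i = d_i \Delta a_i + f_i(a), && t > 0,\ x \in \Omega,
      \\
      &\nabla a_i \cdot \nu = 0, && t > 0,\ x \in \partial\Omega,
      \\
      &a_i(0,x) = a_{i,0}(x), && x \in \Omega,
    \end{aligned}
    \quad \right\}
\end{equation}
where, writing $a^y := \prod_i a_i^{y_i}$,
\begin{equation}
  \label{eq:f}
  f(a) = \sum_{r=1}^R
  \big( k_f^r a^{\alpha^r} - k_b^r a^{\beta^r} \big) \gamma^r,
  \qquad \gamma^r := \beta^r - \alpha^r.
\end{equation}
The system is \emph{quadratic} if each side of each reaction has at
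most two molecules. The standard example is the \emph{four-species
system} $A_1 + A_3 \rightleftharpoons A_2 + A_4$, which with unit
rates reads
\begin{equation}
  \label{eq:four}
  \partial_t a_i = d_i \Delta a_i + (-1)^i (a_1 a_3 - a_2 a_4),
  \qquad i = 1, \dots, 4.
\end{equation}

\citet{CC} showed that, for quadratic systems in dimension $d \leq 4$,
solutions starting $L^2$-close to a detailed balance equilibrium
approach it exponentially in $L^p$ whenever $a_0 \in L^p$,
$2 \leq p < \infty$. If $a_0$ is bounded, they are also uniformly
bounded and classical. That proof combines $L^2$ and $L^p$ energy
estimates with Gagliardo--Nirenberg inequalities, and treats the cases
$d = 1$, $d = 2$ and $d = 3, 4$ separately. The related results known
to us are the following.

\begin{enumerate}
\item The closest is due to \citet{Tang}, who extended the theorem,
  for bounded data, to complex balanced systems and to nonlinearities
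  of order $1 + 4/d$, $d \leq 4$. It too rests on
  Gagliardo--Nirenberg inequalities, followed by heat smoothing and
  interpolation.

\item For data close to equilibrium in $L^\infty$, the restrictions on
  dimension and growth can be dropped \citep{CMT}. A stochastic
  close-to-equilibrium theorem on the torus is proved in
  \citet[Theorem 5.1]{AKT}.

\item For bounded data of any size, quadratic systems with control of
  mass are now known to have global classical solutions
  \citep{Souplet, CGV, FMT}. These are deeper results. A short proof
  for \eqref{eq:four} with smooth data and $d \leq 3$ was found by
  \citet{BDD}.

\item Global weak solutions were constructed by \citet{DFPV}. A
  weak-strong uniqueness principle for entropy-dissipating systems,
  based on relative entropy, is due to \citet{Fischer}.
\end{enumerate}

In this paper we give a simpler proof of the theorem of Cáceres and
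Cañizo by reversing the order of the estimates. We obtain smallness in
$L^\infty$ first, from Duhamel's formula, and only then use the
energy. At that point the nonlinear term is negligible, and no
embedding theorem is needed to control it. For classical solutions
with bounded data this is the whole argument. One further estimate, in
$L^1$, shows that an arbitrary weak solution is the limit of the
classical solutions with truncated data, and so inherits their bounds.

The techniques have well-known sources. The time-weighted norms we use
belong to the method of \citet{Weissler} and \citet{Kato} for
equations with critical data; see also \citet{BC}. The spectral gap is
that of \citet{CC} and \citet{Tang}, and its finite-dimensional part
goes back to \citet{HJ}; we include the proof. The cancellation in the
$L^1$ estimate is familiar from the homogeneous Boltzmann equation
\citep{Arkeryd, DiBlasio} and from coagulation with diffusion
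\citep[Section 5]{HR}. The way we absorb a logarithmic loss in it is
in the spirit of \citet{Yudovich}.

Section \ref{sec:prelim} states the theorem and the two standard facts
on parabolic equations that we quote. Section \ref{sec:gap} contains
the energy estimate and Section \ref{sec:short} the short-time bound.
In Section \ref{sec:regularity} we pass to weak solutions and prove
the theorem. Section \ref{sec:four} gives an explicit rate for
\eqref{eq:four}.

\section{Preliminaries and main result}
\label{sec:prelim}

\paragraph{Notation.}

For $\xi \in \R^I$ we put $|\xi| := \sum_i |\xi_i|$. For
$g \colon \Omega \to \R^I$, $\|g\|_p$ is the norm of $|g|$ in
$L^p(\Omega)$ and $\bar g := \int_\Omega g \dd x$. We always write
\begin{equation*}
  h := a - a_\infty, \qquad h_0 := a_0 - a_\infty, \qquad
  q := \max\{2, d/2\},
\end{equation*}
where $a_\infty$ is the equilibrium fixed below. Thus $q = 2$ when
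$d \leq 4$. Constants depend only on $\Omega$, the $d_i$, the
reactions with their rates, and $a_\infty$. In particular they never
depend on $p$ or on the solution.

\paragraph{Main assumptions.}

\begin{hyp}
  \label{hyp:domain}
  $\Omega \subseteq \R^d$ is a bounded connected open set of class
  $\mathcal{C}^{2+\theta}$, $\theta > 0$, normalised so that
  $|\Omega| = 1$.
\end{hyp}

\begin{hyp}
  \label{hyp:quadratic}
  All $d_i$, $k_f^r$, $k_b^r$ are positive. The vectors $\alpha^r$,
  $\beta^r$ have nonnegative integer entries, and
  $|\alpha^r|, |\beta^r| \leq 2$.
\end{hyp}

\begin{hyp}
  \label{hyp:db}
  The vector $a_\infty \in (0,\infty)^I$ is a detailed balance
  equilibrium:
  \begin{equation*}
    k_f^r a_\infty^{\alpha^r} = k_b^r a_\infty^{\beta^r} =: \kappa_r,
    \qquad r = 1, \dots, R.
  \end{equation*}
\end{hyp}

\paragraph{Concept of solution.}

Let $P_t g := (e^{t d_i \Delta} g_i)_i$, with Neumann boundary
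conditions. A \emph{solution} (weak, or mild) on a time interval
$J = [0,T)$ or $[0,T]$ is a measurable function $a$ with nonnegative
components such that, for $t \in J$,
$f(a) \in L^1((0,t) \times \Omega)$ and
\begin{equation}
  \label{eq:duhamel}
  a(t) = P_t a_0 + \int_0^t P_{t-s} f(a(s)) \dd s.
\end{equation}
This includes the nonnegative mild solutions of \citet{CC}. The
right-hand side is continuous in time with values in $L^1$, and we
always use this representative. Solutions can be restarted at any time
and concatenated. Since $P_t$ preserves constants, \eqref{eq:duhamel}
also holds with $h$, $h_0$ in place of $a(t)$, $a_0$.

\paragraph{Conserved quantities.}

The function $f$ takes values in
$S := \operatorname{span}\{\gamma^1, \dots, \gamma^R\}$. We say that
$a_0$ has \emph{the same invariants} as $a_\infty$ if
$\bar h_0 \in S$. As $P_t$ preserves integrals, \eqref{eq:duhamel}
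then gives $\bar h(t) \in S$ at all times.

\paragraph{Main result.}

\begin{thm}
  \label{thm:main}
  Assume Hypotheses \ref{hyp:domain}--\ref{hyp:db}. There are
  constants $\epsilon, \lambda, K > 0$ with the following property. If
  $a_0 \geq 0$ has the same invariants as $a_\infty$ and
  \begin{equation*}
    \|a_0 - a_\infty\|_q \leq \epsilon,
  \end{equation*}
  then \eqref{eq:rd} has a solution $a$ on $[0,\infty)$, and every
  solution with datum $a_0$ is a restriction of it. This solution is
  classical for $t > 0$, and for all $t > 0$ and $2 \leq p \leq \infty$,
  \begin{align}
    \label{eq:main-p}
    \|a(t) - a_\infty\|_p
    &\leq K e^{-\lambda t} \|a_0 - a_\infty\|_p,
    \\
    \label{eq:main-infty}
    \|a(t) - a_\infty\|_\infty
    &\leq K (1 + t^{-q/2}) e^{-\lambda t} \|a_0 - a_\infty\|_2.
  \end{align}
\end{thm}

The proof is completed at the end of Section \ref{sec:regularity}. We
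make three comments on the statement.

\begin{enumerate}
\item For $d \leq 4$ it contains Theorems 2.1, 2.2 and 6.1 of
  \citet{CC}. The weights $1/a_{i,\infty}$ used there give equivalent
  norms, so the decay estimate there is the $p$-th power of
  \eqref{eq:main-p}. Uniform boundedness for bounded data is the case
  $p = \infty$. Here, in addition, $\epsilon$ depends neither on $p$
  nor on $\|a_0\|_p$, and unbounded data also give classical
  solutions.

\item For $d \geq 5$ and $p > d/2$, Hölder's inequality bounds
  $\|h_0\|_{d/2}$ in terms of $\|h_0\|_2$ and $\|h_0\|_p$. Hence the
  original formulation, with an $L^2$ threshold depending on
  $\|a_0\|_p$, holds for these $d$ and $p$ too. We make no claim for
  data which are merely in $L^2$ when $d \geq 5$.

\item We do not treat the complex balanced or higher-order systems of
  \citet{Tang}.
\end{enumerate}

\paragraph{Standard facts on parabolic equations.}

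The first follows by interpolation from the contractivity of the
Neumann heat semigroup in each $L^p$ and the bound $C t^{-d/2}$ on its
kernel for $t \leq 1$ \citep[Chapters 2 and 3]{Davies}. We have
replaced $d/2$ by $q \geq d/2$, which only weakens it.

\begin{lem}
  \label{lem:heat}
  For $0 < t \leq 1$ and $1 \leq \ell \leq p \leq \infty$,
  \begin{equation*}
    \|P_t g\|_p \leq C t^{-q \left( \frac1\ell - \frac1p \right)} \|g\|_\ell.
  \end{equation*}
\end{lem}

The second is the local theory for bounded solutions; see
\citet{Rothe} or \citet[Lemma 1.1]{Pierre}, and \citet{LSU} for the
Schauder estimates.

\begin{lem}
  \label{lem:local}
  If $a_0 \geq 0$ is bounded, there is a solution on an interval
  $[0,T_*)$ which is bounded on $[0,T] \times \Omega$ for each
  $T < T_*$, and which is unbounded if $T_* < \infty$. Any solution
  which is bounded on $[t_0,t_1] \times \Omega$ is classical on
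  $(t_0,t_1]$: it is $\mathcal{C}^2$ up to $\partial\Omega$, as are
  its time derivatives, and satisfies the equation and the boundary
  condition pointwise.
\end{lem}

\section{Spectral gap and decay of uniformly small solutions}
\label{sec:gap}

Give $\R^I$ the scalar product
$\ap{\xi,\eta} := \sum_i \xi_i \eta_i / a_{i,\infty}$. If $|y| \leq 2$,
then $(a_\infty + h)^y - a_\infty^y (1 + \ap{y,h})$ is either zero or
a product $h_i h_j$. Hence, by Hypothesis \ref{hyp:db},
\begin{equation}
  \label{eq:expansion}
  f(a_\infty + h) = Lh + N(h),
  \qquad
  Lh := - \sum_{r=1}^R \kappa_r \ap{\gamma^r, h} \gamma^r,
  \qquad
  |N(h)| \leq C |h|^2.
\end{equation}

\begin{lem}
  \label{lem:decay}
  There are $\delta, \lambda > 0$ such that, if a classical solution
  satisfies $\bar h(t) \in S$ and $\|h(t)\|_\infty \leq \delta$ for
  $t_0 \leq t \leq t_1$, then on this interval
  \begin{equation*}
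    \|h(t)\|_2 \leq C e^{-\lambda (t - t_0)} \|h(t_0)\|_2.
  \end{equation*}
\end{lem}

\begin{proof}
  The form
  $B(\xi) := -\ap{\xi, L\xi} = \sum_r \kappa_r \ap{\gamma^r,\xi}^2$
  vanishes only on vectors orthogonal to $S$. So there is $\mu > 0$
  with $B(\xi) \geq \mu \ap{\xi,\xi}$ for $\xi \in S$. Let $c_\Omega$
  be the first nonzero Neumann eigenvalue of $-\Delta$, and set
  \begin{equation}
    \label{eq:lambda}
    \lambda := \tfrac12 \min \big\{ c_\Omega \min_i d_i,\ \mu \big\}.
  \end{equation}
  For $E := \int_\Omega \ap{h,h}$, the inequalities of Poincaré and
  Jensen give
  \begin{align*}
    \frac12 \frac{\mathrm{d}E}{\mathrm{d}t}
    &= - \sum_i \frac{d_i}{a_{i,\infty}} \int_\Omega |\nabla h_i|^2
      - \int_\Omega B(h) + \int_\Omega \ap{h, N(h)}
    \\
    &\leq - 2\lambda \int_\Omega \ap{h - \bar h, h - \bar h}
      - 2\lambda \ap{\bar h, \bar h} + C \|h\|_\infty E
      = - \big( 2\lambda - C \|h\|_\infty \big) E.
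  \end{align*}
  Take $\delta := \lambda / C$ and note that $E$ is comparable to
  $\|h\|_2^2$.
\end{proof}

\section{Short-time bounds for bounded data}
\label{sec:short}

The next lemma turns smallness in $L^q$ into smallness in $L^\infty$
after a fixed time. It makes no assumption on the invariants.

\begin{lem}
  \label{lem:short}
  There are $A \geq 1$ and $\tau, \epsilon_1 \in (0,1)$ such that, if
  $a_0 \geq 0$ is bounded and $\|h_0\|_q \leq \epsilon_1$, then the
  solution of Lemma \ref{lem:local} exists on $[0,\tau]$ and
  \begin{equation}
    \label{eq:short}
    \|h(t)\|_p + t^{q/p} \|h(t)\|_\infty \leq A \|h_0\|_p
    \qquad \text{for } 0 < t \leq \tau,\ 2 \leq p \leq \infty.
  \end{equation}
\end{lem}

\begin{proof}
  For $0 < T < \min\{1, T_*\}$ consider the finite quantities
  \begin{equation*}
    Y_p = Y_p(T) := \sup_{0 < t \leq T}
    \big( \|h(t)\|_p + t^{q/p} \|h(t)\|_\infty \big).
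  \end{equation*}
  For $0 < s \leq T$ we have $\|h(s)\|_\infty \leq Y_q / s$, and so
  $\|h(s)\|_{2q} \leq \|h(s)\|_q^{1/2} \|h(s)\|_\infty^{1/2} \leq Y_q
  s^{-1/2}$.

  Let $0 < t \leq T$. Use Duhamel's formula on $[0,t]$ and
  \eqref{eq:expansion}, applying Lemma \ref{lem:heat} to $N(h)$ with
  $\frac1\ell = \frac1p + \frac1{2q} < 1$. Since
  $\int_0^t (t-s)^{-1/2} s^{-1/2} \dd s = \pi$,
  \begin{align*}
    \|h(t)\|_p
    &\leq C \|h_0\|_p + C \int_0^t
      \big( 1 + (t-s)^{-1/2} \|h(s)\|_{2q} \big) \|h(s)\|_p \dd s
    \\
    &\leq C \|h_0\|_p + C (T + Y_q) Y_p.
  \end{align*}
  Duhamel's formula on $[t/2,t]$ gives
  \begin{align*}
    t^{q/p} \|h(t)\|_\infty
    &\leq C \|h(t/2)\|_p + C t^{q/p} \int_{t/2}^t
      \big( 1 + Y_q / s \big) \, Y_p \, s^{-q/p} \dd s
    \\
    &\leq C \|h(t/2)\|_p + C (T + Y_q) Y_p.
  \end{align*}
  Together, these show that for some $A \geq 1$ and all
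  $2 \leq p \leq \infty$,
  \begin{equation}
    \label{eq:key}
    Y_p \leq \frac{A}{2} \|h_0\|_p + \frac{A}{2} (T + Y_q) Y_p.
  \end{equation}

  Put $\tau := 1/(2A)$ and $\epsilon_1 := \tau/(2A)$, and let
  $T \leq \tau$. If $Y_q(T) \leq \tau$, the last term in
  \eqref{eq:key} is at most $Y_p/2$. Then $Y_p(T) \leq A \|h_0\|_p$ for
  every $p$, and in particular $Y_q(T) \leq \tau/2$. Now $h$ is
  bounded, continuous in $L^1$ and classical for $t > 0$, so $Y_q(T)$
  is continuous in $T$ and tends to $\|h_0\|_q \leq \tau/2$ as
  $T \to 0$. It therefore never exceeds $\tau/2$. This proves
  \eqref{eq:short} for $t < T_*$, and the case $p = \infty$ shows that
  $T_* > \tau$.
\end{proof}

\section{Regularity of weak solutions close to equilibrium}
\label{sec:regularity}

To reach all weak solutions we need a uniqueness argument. It has to
use more than quadratic growth, since for
$\partial_t u = \Delta u + u^2$ in dimension $4$ uniqueness can fail
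even in $\mathcal{C}([0,T], L^2)$ \citep{NS}. What we use is that a
reaction which consumes two molecules produces at most two.

\begin{lem}
  \label{lem:L1}
  There is $C_1 > 0$ such that, if $a$ and $b$ are solutions on $[0,t]$
  and $b$ is bounded, then
  \begin{equation*}
    \|a(t) - b(t)\|_1 \leq \|a(0) - b(0)\|_1
    \exp \Big( C_1 \int_0^t \big( 1 + \|b(s)\|_\infty \big) \dd s \Big).
  \end{equation*}
\end{lem}

\begin{proof}
  Put $w := a - b$, $g := f(a) - f(b)$ and $\sigma_i := \sign w_i$,
  with $\sign 0 = 0$. We start from the usual $L^1$ inequality for the
  heat equation with an integrable source,
  \begin{equation}
    \label{eq:kato}
    \|w(t)\|_1 \leq \|w(0)\|_1 + \int_0^t \! \int_\Omega \sigma \cdot g.
  \end{equation}
  To check it, let $\phi(z) := (z^2 + \eta^2)^{1/2}$. If the datum and
  the source are smooth and compactly supported, multiplying the
  equation by $\phi'(w_i)$ gives
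  $\int_\Omega \phi(w_i(t)) \leq \int_\Omega \phi(w_i(0)) + \int_0^t
  \int_\Omega \phi'(w_i) g_i$. This extends to integrable data and
  sources by density, because $w_i \in \mathcal{C}([0,t],L^1)$ depends
  continuously on them and $\phi'$ is bounded and continuous. Letting
  $\eta \to 0$ gives \eqref{eq:kato}.

  By Gronwall's lemma it is enough to show that
  $\sigma \cdot g \leq C_1 (1 + |b|) |w|$ pointwise. By \eqref{eq:f},
  $\sigma \cdot g$ is a sum of $2R$ terms
  \begin{equation*}
    k \, (a^y - b^y) \, (y' - y) \cdot \sigma,
    \qquad k > 0, \quad |y|, |y'| \leq 2,
  \end{equation*}
  in which $|(y' - y) \cdot \sigma| \leq 4$. If $|y| \leq 1$, then
  $|a^y - b^y| \leq |w|$. Otherwise $a^y = a_i a_j$, possibly with
  $i = j$. If $w_i$ and $w_j$ are both positive, then $a^y > b^y$ and
  $(y' - y) \cdot \sigma = y' \cdot \sigma - 2 \leq 0$, so the term is
  nonpositive. If instead, say, $w_i \leq 0$, then
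  $0 \leq a_i \leq b_i$ and
  \begin{equation*}
    |a^y - b^y| = |a_i w_j + b_j w_i| \leq 2 |b| |w|. \qedhere
  \end{equation*}
\end{proof}

\begin{prp}
  \label{prp:weak}
  There is $\epsilon_2 > 0$ such that, if $a_0 \geq 0$ and
  $\|h_0\|_q \leq \epsilon_2$, then there is a solution on $[0,\tau]$
  which satisfies \eqref{eq:short}. Every solution with datum $a_0$
  coincides with it on their common interval of definition.
\end{prp}

\begin{proof}
  Take $\epsilon_2 := \min\{\epsilon_1, 1/(2AC_1)\}$. For integers
  $n \geq |a_\infty|$, let $b^n$ be the solution from Lemma
  \ref{lem:short} with datum $(\min\{a_{i,0}, n\})_i$. This truncation
  does not increase $|a_{i,0} - a_{i,\infty}|$, so $b^n - a_\infty$
  satisfies \eqref{eq:short} with the same right-hand side
  $A \|h_0\|_p$. Lemma \ref{lem:short} with $p = \infty$ and $p = q$
  also gives
  $\|b^n(s) - a_\infty\|_\infty \leq A \min\{In, \epsilon_2/s\}$.
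  Splitting the integral at $s = 1/n$, we get
  \begin{equation*}
    \int_0^\tau \big( 1 + \|b^n(s)\|_\infty \big) \dd s
    \leq C + A \epsilon_2 \log n.
  \end{equation*}
  On the other hand, $\|a_0 - b^n(0)\|_1 \leq \|a_0\|_2^2 / n \leq C/n$.
  So if $a$ is any solution with datum $a_0$, or any $b^m$ with
  $m \geq n$, Lemma \ref{lem:L1} yields
  \begin{equation*}
    \|a(t) - b^n(t)\|_1 \leq C n^{-1 + C_1 A \epsilon_2} \leq C n^{-1/2}
  \end{equation*}
  for all $t \leq \tau$ at which $a$ is defined. Thus $b^n$ converges
  in $\mathcal{C}([0,\tau], L^1)$ to some $b \geq 0$, and every
  solution with datum $a_0$ agrees with $b$. The estimate
  \eqref{eq:short} passes to the limit by Fatou's lemma. Finally, $b$
  is a solution by dominated convergence in \eqref{eq:duhamel}: the
  bounds \eqref{eq:short} with $p = 2$ give $f(b^n(s)) \to f(b(s))$ in
  $L^1$ for each $s > 0$, and $\|f(b^n(s))\|_1 \leq C$.
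\end{proof}

It remains to alternate this proposition with Lemma \ref{lem:decay}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\rho := \min\{\epsilon_2, \delta\tau/A\}$ and
  $\|h_0\|_q \leq \epsilon$, where $\epsilon \leq \rho$ is chosen
  below. We show by induction on $m \geq 0$ that the solution exists
  and is unique up to time $m\tau$, and that $\|h(t)\|_q \leq \rho$ on
  $[0,m\tau]$. This is clear for $m = 0$.

  Assume it for some $m$. Proposition \ref{prp:weak}, applied at time
  $m\tau$, continues the solution uniquely up to time $(m+1)\tau$. For
  $\tau \leq t \leq (m+1)\tau$, apply it at time $t - \tau$, with
  $p = q$ and with $p = 2$:
  \begin{equation}
    \label{eq:restart}
    \|h(t)\|_\infty \leq \frac{A\rho}{\tau} \leq \delta,
    \qquad
    \|h(t)\|_\infty \leq A \tau^{-q/2} \|h(t - \tau)\|_2.
  \end{equation}
  By \eqref{eq:short} and \eqref{eq:restart} the solution is bounded
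  away from $t = 0$, so it is classical for $t > 0$. The first
  inequality in \eqref{eq:restart} lets us use Lemma \ref{lem:decay}
  on $[\tau, (m+1)\tau]$. Since $\|h(t)\|_2 \leq A \|h_0\|_2$ for
  $t \leq \tau$, we obtain
  $\|h(t)\|_2 \leq C e^{-\lambda t} \|h_0\|_2$ on $[0,(m+1)\tau]$. The
  second inequality then gives
  \begin{equation}
    \label{eq:late}
    \|h(t)\|_\infty \leq C_2 e^{-\lambda t} \|h_0\|_2
    \qquad \text{for } \tau \leq t \leq (m+1)\tau,
  \end{equation}
  with $C_2$ independent of $m$ and $\epsilon$. As $|\Omega| = 1$, the
  norms $\|\cdot\|_p$ increase with $p$. So \eqref{eq:short} and
  \eqref{eq:late} give $\|h(t)\|_q \leq \max\{A, C_2\} \epsilon$ on
  $[0,(m+1)\tau]$, and the choice $\epsilon := \rho / \max\{A, C_2\}$
  closes the induction.

  Both \eqref{eq:main-p} and \eqref{eq:main-infty} now follow, with
  $K := \max\{A e^\lambda, C_2\}$, from \eqref{eq:short} for
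  $t \leq \tau$ and from \eqref{eq:late} for $t \geq \tau$.
\end{proof}

\section{The four-species system}
\label{sec:four}

For \eqref{eq:four} the space $S$ is spanned by
$\gamma = (-1,1,-1,1)$. Write $M_{ij} := \bar a_{i,0} + \bar a_{j,0}$
and $M := \sum_i \bar a_{i,0}$, and assume as in \citet{CC} that
$\bar a_{1,0} \bar a_{3,0} + \bar a_{2,0} \bar a_{4,0} > 0$. The
equilibrium with the same invariants as $a_0$ is
\begin{equation*}
  a_\infty = \frac1M \big( M_{12} M_{14},\ M_{12} M_{23},\
  M_{23} M_{34},\ M_{14} M_{34} \big).
\end{equation*}
It is strictly positive and satisfies Hypothesis \ref{hyp:db} with
$\kappa = a_{1,\infty} a_{3,\infty} = a_{2,\infty} a_{4,\infty}$. In
the proof of Lemma \ref{lem:decay} we may take
\begin{equation*}
  \mu = \kappa \ap{\gamma,\gamma}
  = \sum_{i=1}^4 \frac{\kappa}{a_{i,\infty}}
  = a_{3,\infty} + a_{4,\infty} + a_{1,\infty} + a_{2,\infty} = M.
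\end{equation*}
By \eqref{eq:lambda}, Theorem \ref{thm:main} therefore holds for
\eqref{eq:four} with
\begin{equation*}
  \lambda = \tfrac12 \min \big\{ c_\Omega \min_i d_i,\ M \big\}.
\end{equation*}
The constants $\epsilon$ and $K$ can be computed from the proof in
terms of $\lambda$, $d$, $a_\infty$ and the constant in Lemma
\ref{lem:heat}.

\end{document}
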